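\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\fA{\mathfrak{A}}
\newcommand\End{\operatorname{End}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\supp{\operatorname{supp}}
\newcommand\id{\mathrm{id}}
\newcommand\ve{\varepsilon}
\newcommand\hL{\widehat{\Lambda}}
\newcommand\brho{\overline{\rho}}
\newcommand\bsigma{\overline{\sigma}}
\newcommand\biota{\overline{\iota}}

\title[Intermediate subfactor lattices of braided sectors]
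{The realization problem for intermediate subfactor lattices of braided sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Watatani's realization problem for braided sectors. This class contains the irreducible finite index Jones-Wassermann subfactors of conformal nets and their twisted versions, of finite or infinite depth.
To every finite lattice $\Lambda$ we attach an explicit self-dual lattice $\hL$, and we show that $\hL$ is the intermediate subfactor lattice of a braided sector if and only if $\Lambda$ is an interval in the subgroup lattice of a finite group.
Combined with a recent theorem on subgroup intervals, this shows that the realization problem for braided sectors is undecidable, and that its answer is negative even for self-dual lattices.
We also determine the distributive lattices arising from untwisted sectors.
\end{abstract}

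\maketitle

\tableofcontents

\section{Introduction}
An irreducible subfactor $N\subset M$ of finite Jones index \cite{J83} has only finitely many intermediate subfactors (\cite{W96}, \cite{TW97}), and they form a lattice.
When the subfactor comes from a pair of finite groups $H\subset G$, the Galois correspondence identifies this lattice with the interval $[H,G]$ of the subgroup lattice of $G$, or with its dual.
Watatani \cite{W96} asked which finite lattices arise from subfactors.
The same question for groups is older, and P\'alfy-Pudl\'ak \cite{PP80} related it to the finite lattice representation problem of universal algebra.
The latter was recently solved in the negative \cite{O26a}, and it is proved in \cite{O26b} that no algorithm recognizes the subgroup intervals of finite groups.

These results say nothing about subfactors that do not come from groups, and such subfactors do supply new examples.
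Xu \cite{X09} realized the lattice $M_{2n}$, which consists of a top, a bottom, and $2n$ mutually incomparable elements, for every $n$.
For many $n$, no group was known to realize it.
His subfactors come from orbifolds of the conformal nets of $SU(n)$.
It is therefore natural to pose Watatani's problem for the subfactors $\rho(M)\subset M$ attached to irreducible superselection sectors of quantum field theory, twisted sectors included.
All we use about such $\rho$ is the existence of a braiding, and we call them braided sectors (Definition \ref{braided}).

The braiding imposes one immediate restriction: the lattice has to be self-dual.
For a conformal net this is visible from Haag duality, since a rotation by $\pi$ carries a Jones-Wassermann inclusion onto the inclusion of its commutants (see \cite{LX19} for self-duality in the multi-interval case).
The real question is thus which self-dual lattices occur.
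The difficulty is that a lattice records neither indices nor angles, and nothing in it refers to a group.

We show that a suitable lattice nevertheless forces a group to appear.
For a finite lattice $\Lambda$ with $n$ elements, we write down a self-dual lattice $\hL$ with $4n^2+10n+3$ elements.
Our main result, Theorem \ref{main}, says that $\hL$ is realized by a braided sector if and only if $\Lambda$ is a subgroup interval of a finite group, and that in this case it is realized in a completely rational conformal net.
No assumption is made on the depth or on the value of the index.
It follows that the realization problem for braided sectors is undecidable (Corollary \ref{undecidable}).
We do not settle Watatani's problem for arbitrary subfactors, nor the existence of $M_n$ for all odd $n$; our argument needs the braiding.

The proof rests on a braided commutant operation on the lattice, defined through the commutation relations of charged intertwiners in Longo-Rehren \cite{LR95}.
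It is close to the left and right centers of \cite{FFRS06} and \cite{BKLR15}.
The lattice $\hL$ is designed so that this operation can be read off from the order, at least on a few elements.
This produces a tensor product decomposition together with a ``diagonal'' intermediate subfactor, and the diagonal forces the braiding to be symmetric on one of two commutative pieces.
That diagonals in tensor products are very restrictive is known in other settings; see Xu \cite{X13} for subfactors and Davydov-Nikshych-Ostrik \cite{DNO13} for \'etale algebras.
The groups used for the converse are built with Kurzweil's construction \cite{K85}.

Section 2 fixes notation and collects the known facts we need.
In Section 3 we introduce the commutant and show that it is an anti-automorphism of the lattice.
In Section 4 we give a criterion for an intermediate subfactor to come from a group.

In Section 5 we define $\hL$ and apply the criterion to it.
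In Section 6 we realize $\hL$ when $\Lambda$ is a subgroup interval, and we deduce the main theorem.
In Section 7 we treat distributive lattices, for which there is a simple complete answer in the untwisted case.

\section{Preliminaries}
We refer to \cite{BKLR15} for endomorphisms and $Q$-systems, and to \cite{ILP98} for intermediate subfactors.
The least and greatest elements of a lattice are written $0$ and $1$, and $\Lambda^{\mathrm{op}}$ is the dual lattice of $\Lambda$.

\subsection{Braided sectors}
Let $M$ be a type III factor, and let $\End_0(M)$ be the C$^*$-tensor category of its endomorphisms of finite dimension.
We write $(\sigma,\tau)$ for the space of $T\in M$ with $T\sigma(x)=\tau(x)T$ for all $x\in M$, and $d(\sigma)$ for the dimension of $\sigma$.
Subcategories are understood to be full and closed under composition, direct sums, subobjects, and conjugates.
For a subcategory $\cC$, we let $\cO(\cC)$ be a set of representatives of its irreducible objects, with $\id\in\cO(\cC)$.

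\begin{definition}\label{braided}
Let $\cC\subset\cD$ be subcategories of $\End_0(M)$.
A relative braiding is a family of unitaries $\ve(\sigma,\mu)\in(\sigma\mu,\mu\sigma)$, $\sigma\in\cC$, $\mu\in\cD$, satisfying
\begin{equation}\label{nat}
\mu(W)\ve(\sigma,\mu)=\ve(\tau,\mu)W,\qquad V\ve(\sigma,\mu)=\ve(\sigma,\nu)\sigma(V),
\end{equation}
for $W\in(\sigma,\tau)$ and $V\in(\mu,\nu)$, and
\begin{equation}\label{hex}
\ve(\sigma,\mu\nu)=\mu(\ve(\sigma,\nu))\ve(\sigma,\mu),\qquad
\ve(\sigma\tau,\mu)=\ve(\sigma,\mu)\sigma(\ve(\tau,\mu)).
\end{equation}
An irreducible $\rho\in\cD$ with $\rho\brho,\brho\rho\in\cC$ is called a \emph{braided sector}.
It is \emph{untwisted} if $\rho\in\cC$.
We denote by $\cL(\rho)$ the lattice of intermediate subfactors of $\rho(M)\subset M$, and we say that $\rho$ realizes $\cL(\rho)$.
\end{definition}

Every irreducible DHR endomorphism of finite dimension of a conformal net, restricted to a local algebra, is an untwisted braided sector, and $\rho(M)\subset M$ is its Jones-Wassermann subfactor.
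The irreducible objects of a braided crossed $G$-category \cite{M05} are braided sectors too, with $\cC$ the part of trivial degree.

\subsection{Intermediate subfactors}\label{IS}
Let $\rho$ be a braided sector, and let $N=\rho(M)$.
For $P\in\cL(\rho)$, let $E_P$ be the unique conditional expectation from $M$ onto $P$.
For $\sigma\in\cC$, we set
$$H_\sigma=(\rho,\rho\sigma),\qquad P_\sigma=P\cap H_\sigma,\qquad
\supp P=\{\sigma\in\cO(\cC);\;P_\sigma\neq0\}.$$
Since $E_P$ is an $N$-bimodule map, it sends $H_\sigma$ onto $P_\sigma$.
We use the following standard facts (see \cite{LR95}, \cite[Section 3]{ILP98}, \cite{BKLR15}).

\begin{itemize}
\item[(F1)] The set $\supp P$ is finite, and
$$P=\bigoplus_{\sigma\in\cO(\cC)}NP_\sigma,\qquad [P:N]=\sum_{\sigma\in\cO(\cC)}d(\sigma)\dim P_\sigma.$$
Conversely, if $K_\sigma\subset H_\sigma$, $\sigma\in\cO(\cC)$, are subspaces such that $\sum_\sigma NK_\sigma$ is a unital $*$-algebra, then this algebra is an intermediate subfactor $P$ with $P_\sigma=K_\sigma$.
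\item[(F2)] The inclusion $N\subset P$ is described by an irreducible $Q$-system in $\cC$ on the object $\bigoplus_\sigma(\dim P_\sigma)\sigma$.
Its sub-$Q$-systems correspond, in an order preserving way, to the subfactors between $N$ and $P$.
It is commutative if and only if
\begin{equation}\label{comm}
S'S=\rho(\ve(\sigma,\tau))SS'
\end{equation}
holds for all $\sigma,\tau\in\cC$, $S\in P_\sigma$, and $S'\in P_\tau$.
\item[(F3)] If $\Gamma$ is a compact group, an irreducible $Q$-system in $\Rep(\Gamma)$ is a finite dimensional C$^*$-algebra with an ergodic $\Gamma$-action, and its sub-$Q$-systems are the invariant unital $*$-subalgebras.
In particular, if $\Gamma$ is finite, $\Rep(\Gamma)$ is embedded in $\End_0(M)$, and $\rho$ is an irreducible representation $V$, then $\cL(\rho)$ is isomorphic to the lattice of $\Gamma$-invariant unital $*$-subalgebras of $\End(V)$.
\end{itemize}

Note that $H_\sigma H_\tau\subset H_{\sigma\tau}$ and $H_\sigma N\subset NH_\sigma$.
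Let $\sigma$ be irreducible, let $S\in H_\sigma$, and let $0\neq W\in(\id,\sigma\bsigma)$.
If we choose $R\in(\id,\bsigma\sigma)$ with $\sigma(R^*)W=1$, we get
\begin{equation}\label{adj}
S^*\rho(W)\in H_{\bsigma},\qquad S^*=\rho(R^*)\,S^*\rho(W).
\end{equation}
It follows that $\sum_{\sigma\in\cO(\cC_0)}NH_\sigma$ belongs to $\cL(\rho)$ for every subcategory $\cC_0\subset\cC$.

\subsection{Subgroup intervals}
We call a lattice a \emph{subgroup interval} if it is isomorphic to $[H,G]=\{E;\;H\leq E\leq G\}$ for some finite groups $H\leq G$.
The following theorem is used only in Corollary \ref{undecidable}.

\begin{theorem}[\cite{O26b}]\label{groups}
There is no algorithm deciding whether a given finite lattice is a subgroup interval.
In particular, some finite lattice is not a subgroup interval.
\end{theorem}

Let $\fA$ be the alternating group of degree 5, and let $I$ be a finite set.
For a partition $\pi$ of a subset $J\subset I$, let $\fA^\pi$ be the group of maps $I\to\fA$ that are trivial outside $J$ and constant on each block of $\pi$.

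\begin{lemma}\label{strips}
The subgroups of $\fA^I$ normalized by the constant maps are exactly the groups $\fA^\pi$.
\end{lemma}

\begin{proof}
Each coordinate projection of such a subgroup is normal in $\fA$, and hence is trivial or onto.
By Scott's lemma \cite[p.~328]{S80}, a subdirect product of copies of a non-abelian simple group is a direct product of diagonal subgroups with disjoint supports, and the coordinates of each diagonal subgroup are related by automorphisms.
In our case these automorphisms commute with all inner automorphisms of $\fA$, and so they are trivial.
\end{proof}

The first assertion of the next lemma is due to Kurzweil \cite{K85}.

\begin{lemma}\label{rigid}
If $\Lambda$ is a subgroup interval, then $\Lambda^{\mathrm{op}}\cong[H,G]$ for some finite groups $H\leq G$.
These can be chosen so that $gEg^{-1}\in[H,G]$ with $E\in[H,G]$ and $g\in G$ implies $g\in E$.
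\end{lemma}

\begin{proof}
Let $\Lambda\cong[H_0,G_0]$ and $I=G_0/H_0$.
We set $G=\fA^I\rtimes G_0$, and let $H$ be the subgroup generated by $G_0$ and the constant maps.
By Lemma \ref{strips}, the members of $[H,G]$ are the groups $\fA^\pi\rtimes G_0$, where $\pi$ is a $G_0$-invariant partition of $I$.
Thus $[H,G]\cong\Lambda^{\mathrm{op}}$.

For the second assertion, we may assume $g\in\fA^I$, and then $g\fA^\pi g^{-1}=\fA^{\pi'}$ for some $\pi'$.
Two points lie in the same block of $\pi$ exactly when the two coordinate projections of $\fA^\pi$ have the same kernel, and so $\pi'=\pi$.
Since $\fA$ has trivial center, $g$ is constant on each block of $\pi$.
\end{proof}

\section{The commutant of an intermediate subfactor}\label{commutant}
In this section and the next, $\rho$ is a braided sector and $N=\rho(M)$.

\begin{definition}
For $P\in\cL(\rho)$ and $\sigma\in\cC$, let $K_\sigma(P)$ be the space of $S\in H_\sigma$ satisfying Eq.(\ref{comm}) for all $\tau\in\cC$ and $S'\in P_\tau$.
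The \emph{commutant} of $P$ is
$$P^c=\sum_{\sigma\in\cO(\cC)}NK_\sigma(P).$$
\end{definition}

\begin{lemma}\label{K}
Let $\iota:P\hookrightarrow M$ be the inclusion map.
Then $K_\sigma(P)=\ve(\sigma,\rho)\,(\iota,\sigma\iota)$.
\end{lemma}

\begin{proof}
Every $S\in H_\sigma$ can be written as $S=\ve(\sigma,\rho)T$ with $T\in(\rho,\sigma\rho)$, that is, with $Tx=\sigma(x)T$ for all $x\in N$.
For $S'\in H_\tau$, Eq.(\ref{nat}) and Eq.(\ref{hex}) give
$$S'\ve(\sigma,\rho)=\ve(\sigma,\rho\tau)\sigma(S')=\rho(\ve(\sigma,\tau))\ve(\sigma,\rho)\sigma(S').$$
Multiplying by $T$, we get
\begin{equation}\label{key}
S'S=\rho(\ve(\sigma,\tau))\ve(\sigma,\rho)\,\sigma(S')T.
\end{equation}
The right-hand side of Eq.(\ref{comm}) is $\rho(\ve(\sigma,\tau))\ve(\sigma,\rho)TS'$.
Hence Eq.(\ref{comm}) is equivalent to $TS'=\sigma(S')T$, and the statement follows from (F1).
\end{proof}

\begin{theorem}\label{duality}
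For every $P\in\cL(\rho)$, we have $P^c\in\cL(\rho)$, $(P^c)_\sigma=K_\sigma(P)$, and
\begin{equation}\label{index}
[P^c:N]=[M:P].
\end{equation}
The map $P\mapsto P^c$ is an anti-automorphism of $\cL(\rho)$.
If $\rho$ is untwisted, it is an involution.
\end{theorem}

\begin{proof}
We write $K_\sigma=K_\sigma(P)$.
Lemma \ref{K} and Eq.(\ref{nat}) show $\rho(W)K_\sigma\subset K_\tau$ for $W\in(\sigma,\tau)$.
Decomposing $\sigma$ into irreducibles, we see that $K_\sigma\subset P^c$ for every $\sigma\in\cC$.

Let $S=\ve(\sigma,\rho)T$ and $S'=\ve(\tau,\rho)T'$ with $T\in(\iota,\sigma\iota)$ and $T'\in(\iota,\tau\iota)$.
Then $\sigma(T')T\in(\iota,\sigma\tau\iota)$, and Eq.(\ref{key}) becomes
$$S'S=\rho(\ve(\sigma,\tau))\,\ve(\sigma\tau,\rho)\sigma(T')T\in NK_{\sigma\tau}.$$
Thus $P^c$ is a unital algebra.
Now assume that $\sigma$ is irreducible, take $0\neq R\in(\id,\bsigma\sigma)$, and set $W=\ve(\bsigma,\sigma)R$.
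Since $P$ is self-adjoint, we have $\bsigma(T^*)R\in(\iota,\bsigma\iota)$.
Hence $K_{\bsigma}$ contains
\begin{align*}
\ve(\bsigma,\rho)\bsigma(T^*)R
&=T^*\ve(\bsigma,\sigma\rho)R
=S^*\ve(\sigma,\rho)\sigma(\ve(\bsigma,\rho))W\\
&=S^*\ve(\sigma\bsigma,\rho)W=S^*\rho(W).
\end{align*}
By Eq.(\ref{adj}), we get $S^*\in P^c$, and (F1) shows that $P^c\in\cL(\rho)$ with $(P^c)_\sigma=K_\sigma$.

Since $\rho$ factors through $\iota$, the endomorphism $\iota\biota$ is contained in $\rho\brho$, and so it belongs to $\cC$.
By Frobenius reciprocity,
$$[P^c:N]=\sum_{\sigma\in\cO(\cC)}d(\sigma)\dim(\iota\biota,\sigma)=d(\iota)^2=[M:P].$$

Lemma \ref{K} implies $(P\vee Q)^c=P^c\wedge Q^c$, and in particular the map reverses the order.
If $P^c\subset Q^c$, then $(P\vee Q)^c=P^c$, and Eq.(\ref{index}) gives $Q\subset P$.
As $\cL(\rho)$ is finite, the map is an anti-automorphism.

Assume $\rho\in\cC$.
Then we can also form the commutant $P^{c'}$ with respect to the opposite braiding $\ve'(\sigma,\tau)=\ve(\tau,\sigma)^*$ of $\cC$.
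From Eq.(\ref{comm}), we see that $Q\subset P^{c'}$ if and only if $P\subset Q^c$.
For irreducible $\sigma$, the monodromy $\ve(\rho,\sigma)\ve(\sigma,\rho)$ acts on $(\rho,\sigma\rho)$ by the scalar $\omega_\rho/(\omega_\sigma\omega_\rho)$, where $\omega$ denotes the twist.
Lemma \ref{K} now gives $P^{c'}=P^c$.
Therefore $P\subset P^{cc}$, and Eq.(\ref{index}) shows $P=P^{cc}$.
\end{proof}

\begin{remark}
By Eq.(\ref{index}), there are as many $P$ with $[P:N]<d(\rho)$ as with $[P:N]>d(\rho)$.
Thus a braided sector can realize $M_n$ with odd $n$ only if $[P:N]=[M:P]$ for some $P$.
\end{remark}

\section{Intermediate subfactors coming from groups}\label{criterion}
For $Q\in\cL(\rho)$, let $\cC_Q$ consist of those $\sigma\in\cC$ with $\ve(\tau,\sigma)\ve(\sigma,\tau)=1$ for all $\tau\in\supp Q$.
This is a centralizer in the sense of M\"uger \cite{M03}, and it is a subcategory of $\cC$.
We set
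$$Z(Q)=\sum_{\sigma\in\cO(\cC_Q)}NH_\sigma\in\cL(\rho).$$
The condition $P\subset Z(Q)$ means that the monodromy between $\supp P$ and $\supp Q$ is trivial, and so it is symmetric in $P$ and $Q$.

\begin{lemma}\label{square}
If $P\subset Q^c$, $Q\subset P^c$, and $E_P(Q)=N$, then $P\subset Z(Q)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\supp P$ and $\tau\in\supp Q$, and choose non-zero $S\in P_\sigma$ and $S'\in Q_\tau$.
Using Eq.(\ref{comm}) twice, we get
$$SS'=\rho(\ve(\tau,\sigma)\ve(\sigma,\tau))SS'.$$
Since $\sigma$ and $\tau$ are irreducible, $E_N(SS^*)$ and $E_N(S'S'^*)$ are positive scalars.
The assumption implies $E_P(S'S'^*)=E_N(S'S'^*)$, and hence
$$E_N(SS'S'^*S^*)=E_N(SE_P(S'S'^*)S^*)$$
is a positive scalar too.
Multiplying the first equation by $S'^*S^*$ from the right and applying $E_N$, we get $\ve(\tau,\sigma)\ve(\sigma,\tau)=1$.
\end{proof}

\begin{lemma}\label{tensor}
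If $P^c=Q$, $Q^c=P$, and $P\wedge Q=N$, then $P\subset Z(Q)$.
\end{lemma}

\begin{proof}
Applying $E_P$ to Eq.(\ref{comm}) with $S\in K_\sigma(P)$ and $S'\in P_\tau$, we see that $E_P(S)\in K_\sigma(P)$.
Thus $E_P(Q)\subset P\wedge P^c=N$, and Lemma \ref{square} applies.
\end{proof}

In the next proposition, $R$ plays the role of a diagonal in the tensor product of $P$ and $Q$.

\begin{prop}\label{diagonal}
Let $P,Q,R,L\in\cL(\rho)$ satisfy the following conditions.
\begin{itemize}
\item[(1)] $P,Q,R\subset L\subset L^c$.
\item[(2)] $P\subset Z(Q)$.
\item[(3)] $P\subset Q\vee R$.
\item[(4)] $R\wedge P_1=N$ for every $P_1\in\cL(\rho)$ with $P\subset P_1\subsetneq L$.
\end{itemize}
Then $P\subset Z(P)$ or $Q\subset Z(Q)$.
\end{prop}

\begin{proof}
Let $P_1=L\wedge Z(Q)$, which contains $P$.
If $P_1=L$, then $Q\subset Z(Q)$.
Otherwise (4) gives $R\wedge Z(Q)=N$.
For $\sigma\in\supp P\setminus\{\id\}$, we have $H_\sigma\subset Z(Q)$ by (2), and so $R_\sigma=0$.
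This shows $E_R(P)=N$.
By (1), we have $P\subset R^c$ and $R\subset P^c$, and Lemma \ref{square} gives $R\subset Z(P)$.
Since also $Q\subset Z(P)$, we conclude that $P\subset Q\vee R\subset Z(P)$.
\end{proof}

\begin{lemma}\label{DR}
If $P\subset P^c$ and $P\subset Z(P)$, there exist finite groups $H\leq G$ with $[G:H]=[P:N]$ such that the interval $[N,P]$ of $\cL(\rho)$ is isomorphic to $[H,G]^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
The subcategory generated by $\supp P$ is symmetric.
By the Doplicher-Roberts theorem \cite{DR89}, it is equivalent to $\Rep(G)$ for a compact group $G$.
Here the symmetry is the graded flip, for the grading given by a central element of $G$ of order at most two.
By (F2) and (F3), the $Q$-system of $N\subset P$ becomes a graded commutative C$^*$-algebra $\cB$ of dimension $[P:N]$ with an ergodic $G$-action.
An odd self-adjoint element $x\in\cB$ satisfies $x^2=-x^2$, and so the odd part vanishes.
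Thus $\cB=C(G/H)$ for an open subgroup $H$, and its invariant unital $*$-subalgebras are the algebras $C(G/E)$ with $H\leq E\leq G$.
Dividing by the kernel of the action on $G/H$, we may assume that $G$ is finite.
\end{proof}

\section{The lattice $\hL$}\label{lattice}
Let $\Lambda$ be a finite lattice.
We introduce symbols $a_r$ and $a_r^*$ for $r\in\Lambda$, ordered by
$$a_r\leq a_s\iff r\geq s\iff a_r^*\geq a_s^*.$$
We define two lattices $\Lambda_1$ and $\Lambda_2$ by inserting a chain between these two families:
\begin{align*}
\Lambda_1:&\quad a_r<b=m=b^*<a_s^*,\\
\Lambda_2:&\quad a_r<b<m<b^*<a_s^*,
\end{align*}
for all $r,s\in\Lambda$.
Thus $\Lambda_1$ has $2|\Lambda|+1$ elements and $\Lambda_2$ has $2|\Lambda|+3$ elements.
Each has an order reversing involution $*$ fixing $m$, and its least and greatest elements are $0=a_1$ and $1=a_1^*$.

\begin{definition}
We define $\hL$ to be the product lattice $\Lambda_1\times\Lambda_2$ together with new elements $\delta_r$ and $\delta_r^*$, $r\in\Lambda$.
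The order relations involving the new elements are
\begin{align*}
(x,y)\leq\delta_r&\iff x,y\leq a_r, & \delta_r\leq(x,y)&\iff x,y\geq b,\\
(x,y)\leq\delta_r^*&\iff x,y\leq b^*, & \delta_r^*\leq(x,y)&\iff x,y\geq a_r^*,\\
\delta_r\leq\delta_s&\iff r\geq s, & \delta_r^*\leq\delta_s^*&\iff r\leq s,
\end{align*}
and $\delta_r<\delta_s^*$ for all $r,s\in\Lambda$.
\end{definition}

This is a partial order, and $*$ extends to an order reversing involution of $\hL$ with $(x,y)^*=(x^*,y^*)$.
Listing the upper bounds, we see that joins in $\Lambda_1\times\Lambda_2$ remain joins in $\hL$, and that
\begin{align*}
\delta_r\vee\delta_s&=\delta_{r\wedge s},\qquad
\delta_r^*\vee\delta_s^*=\delta^*_{r\vee s},\qquad
\delta_r\vee(a_s,a_t)=\delta_{r\wedge s\wedge t},\\
\delta_r\vee(x,y)&=(x\vee b,y\vee b)\quad\text{if $x\geq b$ or $y\geq b$},\\
\delta_r^*\vee(x,y)&=(x\vee a_r^*,y\vee a_r^*)\quad\text{if $x>b^*$ or $y>b^*$}.
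\end{align*}
All the remaining pairs are comparable.
Hence $\hL$ is a lattice containing $\Lambda_1\times\Lambda_2$ as a sublattice.

\begin{lemma}\label{anti}
Every anti-automorphism of $\hL$ exchanges $(1,0)$ with $(0,1)$ and fixes $(m,m)$.
\end{lemma}

\begin{proof}
The involution $*$ has these properties, and so it suffices to show that every automorphism $\varphi$ fixes the three elements.

We first find the elements having a complement.
No $\delta_s$ or $\delta_s^*$ is a complement of $\delta_r$, because the join is not 1.
If $\delta_r\vee(x,y)=1$, the upper bound $(x\vee b,y\vee b)$ equals 1.
Since $b$ is comparable with every element of $\Lambda_i$, this forces $(x,y)=1$, and then the meet is $\delta_r\neq0$.
Thus $\delta_r$ has no complement, and neither has $\delta_r^*$.
Two complementary elements of $\Lambda_i$ cannot both be $\leq m$ or both be $\geq m$.
Hence they are comparable, and so they are 0 and 1.
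Therefore $(1,0)$ and $(0,1)$ are the only complemented elements of $\hL$ other than 0 and 1.

The intervals below these two elements are $\Lambda_1\times\{0\}$ and $\{0\}\times\Lambda_2$.
Their cardinalities are different, and so $\varphi$ fixes both elements and induces automorphisms of $\Lambda_1$ and $\Lambda_2$.
An automorphism of a finite lattice fixes every element that is comparable with all the others.
Hence $\varphi$ fixes $(m,0)$, $(0,m)$, and their join $(m,m)$.
\end{proof}

\begin{theorem}\label{forcing}
If a braided sector $\rho$ realizes $\hL$, then $\Lambda\cong[H,G]$ for some finite groups $H\leq G$ with $[G:H]\leq d(\rho)^2$.
\end{theorem}

\begin{proof}
We identify $\cL(\rho)$ with $\hL$, and verify the conditions of Proposition \ref{diagonal} for
$$P=(b,0),\qquad Q=(0,b),\qquad R=\delta_1,\qquad L=(b,b).$$
By Theorem \ref{duality}, we can apply Lemma \ref{anti} to the commutant.
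Thus
$$L\leq(m,m)=(m,m)^c\leq L^c,$$
which gives (1).
We also have $(1,0)^c=(0,1)$ and $(0,1)^c=(1,0)$, and Lemma \ref{tensor} gives
$$P\leq(1,0)\leq Z((0,1))\leq Z(Q),$$
which is (2).
Condition (3) follows from $\delta_1\vee(0,b)=(b,b)$.
An element $P_1$ with $P\leq P_1<L$ has the form $(b,a_r)$, and it is not above $\delta_1$.
Since 0 is the only element strictly below $\delta_1$, we get (4).

Hence one of $P$ and $Q$ satisfies the assumptions of Lemma \ref{DR}.
These assumptions pass to smaller intermediate subfactors, and so the lemma applies to $(a_0,0)$ or to $(0,a_0)$.
The interval below either of them is $\Lambda^{\mathrm{op}}$, which proves the statement.
\end{proof}

\section{Realization of $\hL$}\label{realization}
In this section we assume that $\Lambda$ is a subgroup interval, and we construct an irreducible representation of a finite group realizing $\hL$.

\subsection{The groups}
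We choose $H\leq G$ as in Lemma \ref{rigid}, and set
$$\Omega=G/H,\qquad U=\fA^\Omega,\qquad\Sigma=\fA\times G.$$
The group $\Sigma$ acts on $U$, with $\fA$ acting by conjugation by constant maps and $G$ permuting the coordinates.
By Lemma \ref{strips}, the non-trivial $\Sigma$-invariant subgroups of $U$ are the groups $\fA^\pi$, where $\pi$ is a $G$-invariant partition of $\Omega$.
They are perfect, and they form a lattice isomorphic to $[H,G]^{\mathrm{op}}\cong\Lambda$.
We denote them by $U_r$, $r\in\Lambda$.

\begin{lemma}\label{UU}
A $\Sigma$-invariant subgroup of $U\times U$ is either a product of two $\Sigma$-invariant subgroups of $U$, or $\{(u,u);\;u\in U_r\}$ for some $r\in\Lambda$.
\end{lemma}

\begin{proof}
Such a subgroup is $\fA^\pi$ for a $G$-invariant partition $\pi$ of a subset of $\Omega\sqcup\Omega$.
If no block meets both copies of $\Omega$, it is a product.
Otherwise, by transitivity, the blocks cover $\Omega\sqcup\Omega$ and each of them meets both copies.
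Then $\pi$ amounts to a $G$-equivariant bijection $G/E\to G/E'$ with $E,E'\in[H,G]$.
If this bijection sends $E$ to $gE'$, then $E=gE'g^{-1}$.
Lemma \ref{rigid} gives $g\in E'$, and so $E=E'$ and the bijection is the identity.
\end{proof}

Let $Y=\{1,2,3,4,5\}$, $X_1=U$, and $X_2=U\times Y$.
The group $K_1=U$ acts on $X_1$ by left translation, and the wreath product $K_2=\fA^U\rtimes U$ acts on $X_2$ in the usual way.
We let $K_1$ act trivially on $X_2$, and $K_2$ act trivially on $X_1$.
The group $\Sigma$ acts on both sets through its action on $U$.
Let $\Gamma_0$ be the permutation group on $X_1\times X_2$ generated by $K_1$, $K_2$, and $\Sigma$.

We set $V_i=\ell^2(X_i)$ and $V=V_1\otimes V_2$.
Let $D_i\subset\End(V_i)$ be the diagonal subalgebra, and let $D=D_1\otimes D_2$.
We define $\Gamma$ to be the unitary group on $V$ generated by $\Gamma_0$ and all $z_1\otimes z_2$ with $z_i\in D_i$ and $z_i^3=1$.
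It is finite.
It acts irreducibly, because the elements $z_1\otimes z_2$ span $D$ and $\Gamma_0$ is transitive.

\subsection{The invariant subalgebras}
For $i=1,2$, we represent $\Lambda_i$ by subalgebras of $\End(V_i)$ as follows.
Let $m=D_i$, let $b\subset D_i$ consist of the functions of the variable $u\in U$ alone, and let $a_r\subset b$ consist of the functions constant on the cosets $uU_r$.
Let $a_r^*$ and $b^*$ be the commutants of $a_r$ and $b$ in $\End(V_i)$.
The inclusions among these algebras are exactly those of $\Lambda_i$.

We represent $(x,y)\in\hL$ by $x\otimes y\subset\End(V)$.
Let $\delta_r\subset b\otimes b$ consist of the functions on $U\times U$ that are constant on the left cosets of $\{(u,u);\;u\in U_r\}$, and let $\delta_r^*$ be its commutant in $\End(V)$.
All these algebras are $\Gamma$-invariant.

Comparing subgroups of $U\times U$, we see that $x\otimes y\subset\delta_r$ if and only if $x,y\leq a_r$, and that $\delta_r\subset\delta_s$ if and only if $r\geq s$.
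We have $(x\otimes y)\cap D=(x\cap D_1)\otimes(y\cap D_2)$, and a diagonal subgroup contains no non-trivial product subgroup.
Hence $\delta_r\subset x\otimes y$ if and only if $x,y\geq b$.
Finally $\delta_r\subsetneq D\subsetneq\delta_s^*$, and the other relations follow by taking commutants.
Thus we have an order embedding of $\hL$ into the lattice of invariant unital $*$-subalgebras of $\End(V)$.
We show that it is onto.

\begin{lemma}\label{inD}
Every $\Gamma$-invariant unital $*$-subalgebra of $D$ belongs to $\hL$.
\end{lemma}

\begin{proof}
Such an algebra is given by a $\Gamma_0$-invariant equivalence relation on $X_1\times X_2$.
If equivalent points always have the same $X_2$-coordinate, then by transitivity of $K_2$ the relation comes from an invariant relation on $X_1$.
The classes of the latter are the left cosets of a $\Sigma$-invariant subgroup of $U$, and the algebra is $x\otimes m$ with $x\leq b$.

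Suppose instead that $(v,(u,y))\sim(v',(u',y'))$ with $(u,y)\neq(u',y')$.
The copy of $\fA$ in $K_2$ acting on $\{u'\}\times Y$ has an element fixing $(u,y)$ and moving $(u',y')$.
Hence two distinct points of one fiber of the projection $X_1\times X_2\to U\times U$ are equivalent.
Since $\fA$ is primitive on $Y$ and $\Gamma_0$ is transitive, every class is a union of fibers.
The relation therefore comes from the left cosets of a $\Sigma$-invariant subgroup of $U\times U$, and Lemma \ref{UU} finishes the proof.
\end{proof}

\begin{prop}\label{all}
Every $\Gamma$-invariant unital $*$-subalgebra $\cB\subset\End(V)$ belongs to $\hL$.
\end{prop}

\begin{proof}
Let $e_{pq}$ denote the matrix units of $\End(V_i)$.
The characters $z\mapsto z(p)\overline{z(q)}$ of $\{z\in D_i;\;z^3=1\}$ with $p\neq q$ are non-trivial and mutually distinct.
Thus the joint eigenspaces of the conjugations by the elements $z_1\otimes z_2$ are
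$$D,\qquad e_{pq}\otimes D_2,\qquad D_1\otimes e_{p'q'},\qquad\C\,e_{pq}\otimes e_{p'q'},$$
with $p\neq q$ and $p'\neq q'$, and $\cB$ is the sum of its intersections with them.

If $\cB$ contains a space of the fourth type, it contains a minimal projection of $D$, and so it contains $D$ by transitivity.
Then Lemma \ref{inD} applies to the commutant of $\cB$, and we get $\cB\in\hL$.
Suppose that $\cB$ contains non-zero elements $e_{pq}\otimes f$ and $g\otimes e_{p'q'}$ of the second and third types.
Translating them by $K_2$ and $K_1$ respectively, we may assume $f(p')g(q)\neq0$.
Their product is then a non-zero element of the fourth type, and we are in the previous case.

The case $\cB\subset D$ is Lemma \ref{inD}.
It remains to treat the case where exactly one of the second and third types occurs and the fourth does not.
We assume that the second type occurs; the other case is the same with the indices exchanged.
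From $0\neq e_{pq}\otimes f\in\cB$ we get $e_{pp}\otimes|f|^2\in\cB$, and averaging over $K_2$ gives $e_{pp}\otimes1\in\cB$.
Hence $D_1\otimes1\subset\cB$, and
$$\cB=\bigoplus_{p,q\in X_1}e_{pq}\otimes F_{pq}$$
with $K_2$-invariant subspaces $F_{pq}\subset D_2$.
Since $K_1$ is transitive on $X_1$, the algebra $F=F_{pp}$ does not depend on $p$, and it is $\Gamma_0$-invariant.

We claim that $F_{pq}$ is either 0 or $F$.
Assume $F_{pq}\neq0$, and let $B\subset X_2$ be a block of the partition defined by $F$.
By $K_2$-invariance, $F_{pq}$ does not vanish on $B$.
For $f,g\in F_{pq}$, the function $f\overline{g}$ lies in $F$, and so it is constant on $B$.
Hence the restriction of $F_{pq}$ to $B$ is one-dimensional.
The stabilizer of $B$ in $K_2$ is transitive on $B$, and it acts on this line by a character.
If $|B|>1$, Lemma \ref{inD} shows that the stabilizer is conjugate to $\fA^U$ or to some $\fA^U\rtimes U_r$.
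(In the other case, the stabilizer in $K_1$ is conjugate to some $U_r$.)
These groups are perfect, and so the character is trivial.
Therefore the functions in $F_{pq}$ are constant on each block.
Since $F_{pq}$ is an $F$-module that vanishes on no block, the claim follows.

Consequently $\cB=\cB_1\otimes F$ with an invariant $*$-algebra $\cB_1\supset D_1$.
Applying Lemma \ref{inD} to $\cB_1'\otimes1$ and $1\otimes F$, we get $\cB_1\in\Lambda_1$ and $F\in\Lambda_2$.
\end{proof}

\subsection{The main theorem}
We now drop the assumption on $\Lambda$.

\begin{theorem}\label{main}
For a finite lattice $\Lambda$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\Lambda$ is an interval in the subgroup lattice of a finite group.
\item[(2)] $\hL$ is realized by an irreducible representation of a finite group.
\item[(3)] $\hL$ is realized by an irreducible DHR sector of a completely rational conformal net.
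\item[(4)] $\hL$ is realized by a braided sector.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{all} and (F3) show that (1) implies (2).
Every finite group $\Gamma$ acts faithfully on a completely rational net, for example by permuting the factors of a tensor power of the net of $E_8$ at level 1.
The fixed point net is completely rational, and its DHR category contains $\Rep(\Gamma)$ as a full subcategory (see \cite{X00}, \cite{M05}).
Thus (2) implies (3).
Condition (3) is a special case of (4), and (4) implies (1) by Theorem \ref{forcing}.
\end{proof}

\begin{cor}\label{undecidable}
The following statements hold for the class of all braided sectors, and also for each of the two classes in Theorem \ref{main} (2) and (3).
\begin{itemize}
\item[(1)] Some finite lattice with an order reversing involution is not realized.
\item[(2)] There is no algorithm deciding whether a given finite lattice is realized.
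\item[(3)] There is no computable function $f$ such that every realized lattice with $k$ elements is realized with index at most $f(k)$.
\end{itemize}
\end{cor}

\begin{proof}
Since $\hL$ is computable from $\Lambda$, statements (1) and (2) follow from Theorem \ref{main} and Theorem \ref{groups}.
Suppose that $f$ as in (3) exists.
Then Theorem \ref{main} and Theorem \ref{forcing} show that every subgroup interval $\Lambda$ comes from a transitive permutation group of degree at most $f(|\hL|)$.
A finite search would then recognize the subgroup intervals, which contradicts Theorem \ref{groups}.
\end{proof}

\section{Distributive lattices}
For distributive lattices and untwisted sectors, the condition in Theorem \ref{duality} is the only obstruction.

\begin{theorem}
A finite distributive lattice is realized by an untwisted braided sector if and only if it has an order reversing involution.
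In this case, it is realized by an irreducible representation of a finite group.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{duality}.
For the converse, we identify the lattice with the lattice of order ideals of a finite poset $J$.
By Birkhoff duality, the involution has the form $I\mapsto J\setminus\kappa(I)$ for an order reversing involution $\kappa$ of $J$.

Let $W=\bigoplus_{x\in J}W_x$ with $W_x=\F_5^2$.
We equip $W$ with the symplectic form
$$\langle v,w\rangle=\sum_{x\in J}\det(v_x,w_{\kappa(x)}).$$
For $I\subset J$, we set $W_I=\bigoplus_{x\in I}W_x$.
Let $\Sigma$ be the group of symplectic transformations preserving $W_I$ for every order ideal $I$.
We claim that these $W_I$ are the only $\Sigma$-invariant subspaces.

The block diagonal subgroup of $\Sigma$ is a direct product, with a factor $SL_2(\F_5)$ for each fixed point of $\kappa$ and a factor $GL_2(\F_5)$ for each orbit $\{x,\kappa(x)\}$ of length two.
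The spaces $W_x$ are mutually inequivalent irreducible modules for this subgroup; note that the scalar 2 in $GL_2(\F_5)$ acts on $W_x$ and $W_{\kappa(x)}$ by 2 and 3.
Hence an invariant subspace is $W_I$ for some subset $I\subset J$.

Let $x\in I$ and $y<x$.
We take a non-zero map $t:W_x\to W_y$ given by a traceless matrix, and extend it by 0 to $W$.
Its symplectic adjoint $t^\dagger$ maps $W_{\kappa(y)}$ to $W_{\kappa(x)}$ and vanishes on the other summands, and $t^\dagger=-t$ if $y=\kappa(x)$.
Thus $n=t-t^\dagger$ maps $W_x$ onto a non-zero subspace of $W_y$.
Since $\kappa(x)<\kappa(y)$, the map $n$ is nilpotent and preserves the subspace given by any order ideal.
As $n^\dagger=-n$, the Cayley transform $s=(1+n)(1-n)^{-1}$ lies in $\Sigma$.
Therefore $W_I$ is invariant under $n=(s-1)(s+1)^{-1}$, and $y\in I$.
This proves the claim.

Let $\Gamma$ be the semidirect product of the Heisenberg group of $W$ with $\Sigma$, and let $V$ be its Heisenberg-Weil representation \cite{G77}, which is irreducible.
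The Weyl operators $\{u_w\}_{w\in W}$ form a basis of $\End(V)$, and the Heisenberg group acts on them by mutually distinct characters.
Hence the $\Gamma$-invariant unital $*$-subalgebras of $\End(V)$ are the linear spans of $\{u_w\}_{w\in W_0}$, where $W_0$ runs over the $\Sigma$-invariant subspaces of $W$.
The statement now follows from the claim and (F3).
\end{proof}

\end{document}
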